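\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\RRT}{\mathrm{RRT}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\At}{\mathfrak{A}}

\begin{document}

\title[Polychromatic and monochromatic theorems without choice]{An exact comparison of the polychromatic and monochromatic Ramsey theorems without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which forms of Ramsey's theorem imply which forms of the rainbow Ramsey theorem over ZF. For $k\geq 2$, Ramsey's theorem for $m$-element sets implies the rainbow Ramsey theorem for $k$-bounded colorings of $n$-element sets if and only if $m>n$. In particular Ramsey's theorem for pairs does not imply the rainbow Ramsey theorem for pairs, which answers a question of Palumbo. We also show that, even in the presence of Ramsey's theorem for the same exponent, no single bound $k$ yields the rainbow Ramsey theorem for all bounds. Finally, for $2$-bounded colorings the rainbow Ramsey theorem for triples does not imply the one for pairs.
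\end{abstract}

\maketitle

\section{Introduction}

This article concerns the relative strength of the monochromatic and polychromatic Ramsey theorems as choice principles. Given a coloring $\chi:[X]^n\rightarrow C$, a set $Y\subseteq X$ is {\em monochromatic} if $\chi$ is constant on $[Y]^n$, and {\em polychromatic} if $\chi$ is injective on $[Y]^n$. The coloring is {\em $k$-bounded} if no color is used more than $k$ times. Ramsey's theorem $\RT^n$ asserts that for every infinite set $X$, every $\chi:[X]^n\rightarrow 2$ has an infinite monochromatic set. The rainbow Ramsey theorem $\RRT^n_k$ asserts that for every infinite set $X$, every $k$-bounded coloring of $[X]^n$ has an infinite polychromatic set.

The polychromatic theorem is usually regarded as the weaker one because of an argument of Galvin. Enumerate each color class of a $k$-bounded coloring, and recolor each $n$-element set by its position in its class. A set which is monochromatic for the new coloring is polychromatic for the old one. This derives $\RRT^n_k$ from $\RT^n$, provided that the enumerations can be chosen.

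A good deal is known about these principles. Kleinberg \cite{Kl} showed that ZF does not prove $\RT^2$. Blass \cite{Bl} showed that $\RT^2$ holds in the basic Fraenkel model and fails in the basic Cohen model. Forster and Truss \cite{FT} proved that the number of colors in $\RT^n$ is immaterial, and that $\RT^n$ implies $\RT^m$ for $m\leq n$. Palumbo \cite{Pa} proved that $\RRT^2_2$ is not a theorem of ZF, and that it holds in the basic Cohen model and so does not imply $\RT^2$. Banerjee, Gopaulsingh and Moln\'ar \cite{BGM} extended both results to all $\RRT^n_k$ with $n,k\geq 2$. The versions of these principles for a single set $X$ are studied in \cite{BCF} and \cite{Ve}. Palumbo left open whether $\RT^2$ can hold in a model of ZF in which $\RRT^2_2$ fails, and as far as we know this has not been settled since.

We answer this question and its analogues for all exponents and bounds. Our main result, stated in section \ref{exponents}, is that for $m,n\geq 1$ and $k\geq 2$,
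$$\textrm{ZF proves }\RT^m\rightarrow\RRT^n_k\quad\textrm{if and only if}\quad m>n.$$
Thus the unprovability results of \cite{Pa} and \cite{BGM} persist when $\RT^n$ is added to ZF, and the exponent $n$ is the largest for which they do. Combined with their results on the Cohen model, this shows that $\RT^n$ and $\RRT^n_k$ are incomparable for all $n,k\geq 2$.

In section \ref{pairs} we give a short proof for pairs, using a vector space over the field with four elements. The same model shows that $\RRT^3_2$ does not imply $\RRT^2_2$. In section \ref{steiner}, which does not depend on section \ref{pairs}, we treat all exponents. There we replace the vector space by a generic partial Steiner system to which monochromatic sets have been added. Varying the size of its blocks separates the principles $\RRT^n_k$ for infinitely many $k$.

\section{Polychromatic Ramsey theory and the exponent in Ramsey's theorem}\label{exponents}

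We assume throughout that ZF is consistent. For permutation models we use the terminology of \cite{Je}.

\begin{thm}\label{main}
Let $m,n\geq 1$ and $k\geq 2$. Then $\RT^m$ implies $\RRT^n_k$ over ZF if and only if $m>n$.
\end{thm}

The positive direction is a counting argument. It follows the familiar route to polychromatic sets through free sets (compare \cite{Wa}).

\begin{prop}[ZF]\label{positive}
If $m>n$ then $\RT^m$ implies $\RRT^n_k$ for every $k$.
\end{prop}

\begin{proof}
Let $\chi$ be a $k$-bounded coloring of $[X]^n$. For $s\in[X]^n$ let $f(s)$ be the union of the sets having the same color as $s$, so that $|f(s)|\leq kn$. Call $u\in[X]^m$ bad if $f(s)$ meets $u\setminus s$ for some $s\in[u]^n$. An $r$-element set has at most $kn\binom{r}{n}r^{m-n-1}$ bad subsets, which is less than $\binom{r}{m}$ for large $r$. So $\RT^m$ gives an infinite $Y$ with no bad subsets. If distinct $s,t\in[Y]^n$ had the same color, then any member of $[Y]^m$ containing $s$ and a point of $t\setminus s$ would be bad.
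\end{proof}

The negative direction comes from the following theorem, proved in section \ref{steiner}.

\begin{thm}\label{models}
Let $2\leq n<\ell$.
\begin{enumerate}
\item There is a model of ZF in which $\RT^n$ holds and $\RRT^n_2$ fails.
\item If $\ell\neq 2n$, there is a model of ZF in which $\RT^n$ holds, and $\RRT^n_k$ holds exactly when $k<\binom{\ell}{n}$.
\end{enumerate}
\end{thm}

We will build permutation models and appeal to a special case of Pincus's transfer theorem for injectively boundable statements (\cite{Pi}; see also Note 103 of \cite{HR}).

\begin{thm}[Pincus]\label{transfer}
Let $\varphi$ and $\psi$ be properties of an unstructured set which are expressible in finite order logic. If the statement ``every Dedekind-finite set satisfies $\varphi$, and some set satisfies $\psi$'' holds in a permutation model, then it is consistent with ZF.
\end{thm}

No choice is needed for the instances of $\RT^n$ and $\RRT^n_k$ in which $X$ has a countably infinite subset. So each principle is equivalent to its restriction to Dedekind-finite sets. Also a coloring may be replaced by the equivalence relation it induces. Theorem \ref{transfer} therefore transfers any conjunction of finitely many of these principles with the negation of another.

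\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{models}]
By Proposition \ref{positive} we may assume $m\leq n$. Since $\RT^n$ implies $\RT^m$ \cite{FT} and $\RRT^n_k$ implies $\RRT^n_2$, Theorem \ref{models}(1) handles $n\geq 2$. For $n=1$, note that $\RT^1$ is provable in ZF, while $\RRT^1_2$ fails in the second Fraenkel model, where we may color each atom by the pair containing it.
\end{proof}

Let us also note that by Proposition \ref{positive} a model of $\RT^{n+1}+\neg\RRT^{n+1}_2$ satisfies $\RRT^m_k$ for all $m\leq n$ and all $k$. So these principles together do not imply $\RRT^{n+1}_2$.

\section{Polychromatic Ramsey theory and vector spaces}\label{pairs}

In this section we answer Palumbo's question directly. Permutation models built on vector spaces go back to L\"auchli \cite{La}.

\begin{thm}\label{pairthm}
There is a model of ZF in which $\RT^2$ and $\RRT^3_2$ hold and $\RRT^2_2$ fails.
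\end{thm}

Let $V$ and $V'$ be disjoint vector spaces over $\F_4$ with bases $\{v_i:i\in\omega\}$ and $\{v'_i:i\in\omega\}$, paired bilinearly by $\langle v_i,v'_j\rangle=\delta_{ij}$. The atoms are $V\cup V'$, the group $\G$ consists of the permutations which act linearly on each space and preserve the pairing, and supports are finite.

By a {\em frame} we mean a set $F=P\cup P'$ where $P\subseteq V$ and $P'\subseteq V'$ are finite subspaces. Every linear functional on $P'$ is represented by infinitely many members of $V$, and symmetrically. So by a back and forth argument, every isomorphism between frames which preserves the pairing extends to a member of $\G$.

Fix a frame $F$ and $x\in V\setminus P$. The orbit $O$ of $x$ under $\fix(F)$ consists of the members of $V\setminus P$ which agree with $x$ on $P'$. Any two tuples from $O$ which have the same length and are each linearly independent over $P$ are conjugate under $\fix(F)$. Choose a finite subspace of $V'$ containing $P'$ whose annihilator $W$ meets $P+\F_4x$ only in $0$, and put $Y=x+W$. This is an infinite affine subspace contained in $O$. If $w_i\in W$ and $\sum a_i(x+w_i)\in P$, then $\sum a_iw_i=0$ and $\sum a_i=0$. Hence affinely independent tuples from $Y$ are linearly independent over $P$, and we obtain:
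\begin{quote}
$(\dagger)$ Every affine bijection between finite affine subspaces of $Y$ extends to a member of $\fix(F)$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{pairthm}]
By Theorem \ref{transfer} it is enough to work in the permutation model. For $s\in[V]^2$ let $L_s$ be the affine line through $s$, and give $s$ the color $\{s,L_s\setminus s\}$. Lines have four points, so this is a $2$-bounded coloring which is not injective on the pairs from any line. An infinite subset of $V$ supported by a frame $F$ contains an orbit $O$ as above, and hence a line. So $\RRT^2_2$ fails.

Now let $X$ be infinite and Dedekind-finite, and let $\chi$ be a coloring of $[X]^2$ or $[X]^3$. We isolate one element of a support, as Blass does in \cite{Bl}. Take a frame supporting $X$ and $\chi$. As $X$ is not well-orderable, some $z\in X$ is not supported by this frame. Adding one vector at a time we reach a frame $F$ and a vector $x$ such that $F\cup\{x\}$ supports $z$ and $F$ does not. By symmetry assume $x\in V$, and take $O$ and $Y$ as above. The rule $z_{\pi x}=\pi z$, for $\pi\in\fix(F)$, defines a nonconstant map $y\mapsto z_y$ from $O$ to $X$ which is supported by $F$.

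If $z_y=z_{y'}$ for one pair which is linearly independent over $P$, then this holds for all such pairs. Any two members of $O$ are each independent of some common third, so the map would be constant. Hence it is injective on $Y$, and we may regard $\chi$ as a coloring of subsets of $Y$. If $\chi:[X]^2\rightarrow 2$ then $Y$ is monochromatic by $(\dagger)$. This proves $\RT^2$.

Suppose instead that $\chi$ is a $2$-bounded coloring of triples, and that distinct $s,t\in[Y]^3$ have the same color. By $(\dagger)$, an affine injection from the affine span of $s\cup t$ into $Y$ which preserves $s$ must preserve $t$. So $t$ lies in the affine span of $s$, and is invariant under the affine automorphisms of that span which permute $s$. If $s$ is collinear, then the automorphisms fixing the fourth point of its line permute $s$ cyclically and preserve no other triple. So $s$ is a triangle. Let $c$ be its centroid. The six automorphisms permuting $s$ act by permuting barycentric coordinates. Their orbits are $\{c\}$, the triples $c+\lambda(s-c)$ for $\lambda\neq 0$, and an orbit of size six. Thus $t=\delta s$ for a dilation $\delta$ about $c$ of order three. By $(\dagger)$ the triples $\delta s$ and $\delta^2s$ also have the same color. This color is used three times, a contradiction. So $Y$ is polychromatic, and $\RRT^3_2$ holds.
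\end{proof}

\section{Polychromatic Ramsey theory and partial Steiner systems}\label{steiner}

In this section we prove Theorem \ref{models}. Fix $2\leq n<\ell$; part (1) will come from $\ell=2n$. We call a set {\em small} if it has fewer than $n$ elements.

The lines of section \ref{pairs} will be replaced by blocks of size $\ell$ with small pairwise intersections, and every infinite set of points in our model will contain a block. To obtain $\RT^n$ we add atoms of a second kind, called markers. A marker $b$ names a set $U_b$ of points whose $n$-tuples all look alike over a certain finite set. The difficulty is to have enough markers without letting any combination of them define an infinite set of points that contains no block.

\subsection{Structures and templates}

The next three definitions form a single recursion, as explained after them. Condition (C1) is the usual notion of substructure for partial Steiner systems, as in \cite{BNRR}.

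\begin{defn}
A {\em structure} is a countable set $N$, divided into {\em points} and {\em markers}, with a family of $\ell$-element sets of points called {\em blocks}, any two of which have small intersection. Each marker $b$ carries the following data.
\begin{itemize}
\item A template $\Phi_b$ (Definition \ref{template}).
\item A set $U_b$ of points, each $n$-element subset of which lies in a block. The {\em flats} of $b$ are the small subsets of $U_b$ and the blocks with at least $n$ points in $U_b$. Such a block need not be contained in $U_b$.
\item For each flat $J$, an injection $e_{b,J}:\Phi_b(J)\rightarrow N$ which is the identity on $J$. We call it a {\em chart} and its image $C_b(J)$ a {\em cell}.
\end{itemize}
The {\em base} of $b$ is $F_b=C_b(\varnothing)$, and $D_b$ is the union of the cells of $b$. The {\em root} of $x\in D_b$ is $\rho_b(x)=U_b\cap\bigcap\{J:x\in C_b(J)\}$. We require:
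\begin{enumerate}
\item[(S1)] If $K\subseteq J$ are flats of $b$ then $e_{b,J}$ extends $e_{b,K}$.
\item[(S2)] For $x\in D_b$ and a flat $J$, we have $x\in C_b(J)$ if and only if $\rho_b(x)\subseteq J$.
\item[(S3)] Every chart is an embedding (Definition \ref{closed}).
\end{enumerate}
\end{defn}

Note that $U_b\subseteq D_b$, and that $C_b(J)\cap C_b(K)=C_b(J\cap K\cap U_b)$ for distinct flats $J$ and $K$. Two distinct markers are {\em unrelated} if neither belongs to the base of the other.

\begin{defn}\label{closed}
A set $A\subseteq N$ is {\em closed}, written $A\leq N$, if:
\begin{enumerate}
\item[(C1)] Every block with at least $n$ points in $A$ is contained in $A$.
\item[(C2)] For markers $b\in A$ and $x\in D_b$, we have $x\in A$ if and only if $\rho_b(x)\subseteq A$.
\item[(C3)] For unrelated markers $b,c\in A$, we have $D_b\cap D_c\subseteq A$.
\end{enumerate}
A closed set $A$ inherits the blocks it contains. A marker $b\in A$ inherits its template, the set $U_b^A=U_b\cap A$, and the charts of the flats contained in $A$. An {\em isomorphism} is a bijection $f$ which preserves points, markers, blocks, templates and the sets $U_b$, and satisfies
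$$f\circ e_{b,J}=e_{f(b),f[J]}\circ\Phi_b(f\restriction J).$$
An {\em embedding} is an isomorphism onto a closed set. It is {\em over} $E$ if it fixes $E$ pointwise.
\end{defn}

If $b\in A\leq N$, then (C1) and (C2) give $D_b^A=D_b\cap A$, and roots are the same in $A$ as in $N$. It follows that a subset of $A$ is closed in $A$ exactly when it is closed in $N$. Also intersections of closed sets are closed. These remarks do not use (S3).

\begin{defn}\label{template}
Consider the category whose objects are the small sets and the $\ell$-element sets, and whose arrows are the injections. A {\em template} is a functor $\Phi$ from this category to finite structures and embeddings, such that $J$ is a set of points of $\Phi(J)$ and $\Phi(f)$ extends $f$. For $K\subseteq J$ we identify $\Phi(K)$ with its image in $\Phi(J)$. We require:
\begin{enumerate}
\item[(T1)] $\Phi(\varnothing)$ contains every marker of $\Phi(J)$ and no member of $J$.
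\item[(T2)] $\Phi(K)\cap\Phi(K')=\Phi(K\cap K')$ for small $K,K'\subseteq J$.
\item[(T3)] If $|J|=\ell$ and $u\in\Phi(\{0\})\setminus\Phi(\varnothing)$, then $\{\Phi(0\mapsto j)(u):j\in J\}$ is a block of $\Phi(J)$. In particular $J$ is a block.
\end{enumerate}
\end{defn}

The recursion is on the {\em rank} of a template $\Phi$, which is the least natural number exceeding the ranks of the templates occurring in $\Phi(\varnothing)$. Thus templates of rank $0$ involve no markers. A template is determined up to natural isomorphism by finitely much information. We use one from each isomorphism class, so there are countably many. The rank of a marker is that of its template. The markers in $F_b$ have smaller rank than $b$, so distinct markers of equal rank are unrelated.

A {\em system} is a structure in which there are finitely many points, finitely many templates occur, and the union of the bases is finite. It may have infinitely many markers. A {\em point extension} of a system $E$ is a system $N\geq E$ with the same markers as $E$. By (T1), a subset of a structure which contains all the points, and the base of each of its own markers, is closed.

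\begin{prop}\label{basic}
Let $E\leq N$ be systems.
\begin{enumerate}
\item For all but finitely many markers $b\in E$ we have $D_b^N\subseteq E$.
\item Suppose $A\geq E$ is a system, $A\setminus E$ consists of markers, and $A\cap N=E$. Adjoin these markers to $N$ with the data they have in $A$. Then $N\cup A$ is a system in which $N$ and $A$ are closed.
\end{enumerate}
\end{prop}

\begin{proof}
By (C3), a point of $N\setminus E$ lies in $U_b$ for at most one $b\in E$ of each rank. There are finitely many points and ranks, and $U_b\subseteq E$ implies $D_b\subseteq E$ by (C2). This proves (1).

For (2), the adjoined markers acquire no new flats, by (C1) for $E\leq N$. The set $N$ is closed because it contains all points and the bases of its markers. For $A$, the conditions involving a marker $b\in A\setminus E$ hold because $D_b\subseteq A$, and the others follow from $E\leq N$. Every cell is closed in $N$ or in $A$, so (S3) holds.
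\end{proof}

Two structures are {\em compatible} if their intersection is closed in both and inherits the same structure from both. Our construction rests on the following lemma, whose proof we postpone to subsection \ref{completionproof}.

\begin{lemma}\label{completion}
Let $\mathcal{A}$ be a finite family of pairwise compatible point extensions of a system $E$.
\begin{enumerate}
\item There is a point extension $N$ of $E$ with $A\leq N$ for all $A\in\mathcal{A}$.
\item Suppose also that $M$ is a point extension of $E$, that $|L|=\ell$, and that for each $j\in L$ we have an isomorphism $x\mapsto x_j$ over $E$ from $M$ onto some $M_j\in\mathcal{A}$, with $M_i\cap M_j=E$ for $i\neq j$. Suppose that for each $x\in M\setminus E$ the {\em diagonal} $\Delta_x=\{x_j:j\in L\}$ has small intersection with every member of $\mathcal{A}$. Then $N$ can be chosen so that every diagonal is a block.
\item Both constructions are natural. That is, an isomorphism over $E$ between two sets of input data, which may reindex $L$, extends to an isomorphism of the resulting systems, and these extensions respect composition.
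\end{enumerate}
\end{lemma}

\begin{prop}\label{amalgam}
If $E\leq A_1$ and $E\leq A_2$ are systems with $A_1\cap A_2=E$, then $A_1$ and $A_2$ are closed subsets of a common system.
\end{prop}

\begin{proof}
Let $A_i'$ consist of $E$ and the points of $A_i$. Apply Lemma \ref{completion}(1) to $\{A_1',A_2'\}$. Then use Proposition \ref{basic}(2) twice to adjoin the remaining markers.
\end{proof}

\begin{prop}\label{templatesexist}
If $M$ is a point extension of a finite structure $E$ and $o\in M\setminus E$, then there is a template with $\Phi(\varnothing)=E$ and $\Phi(\{o\})=M$.
\end{prop}

\begin{proof}
Let the $\Phi(\{j\})$ be duplicates of $M$ which are disjoint outside $E$, with $j$ in the role of $o$. For larger $J$, by recursion on $|J|$, obtain $\Phi(J)$ by applying Lemma \ref{completion} to $\{\Phi(K):K\subsetneq J\textrm{ small}\}$. Use part (2) when $|J|=\ell$. Label the points created at this step with $J$. The labels ensure that $\Phi(K)\cap\Phi(K')=\Phi(K\cap K')$, which is closed in both, and that $x_j\in\Phi(K)$ only if $j\in K$ for $x\in M\setminus E$. So the lemma applies at each step and (T1)--(T3) hold. Part (3) defines $\Phi$ on bijections compatibly with inclusions, and hence on all injections.
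\end{proof}

\subsection{A model in which every infinite set of points contains a block}

We take a limit in the manner of Fra\"iss\'e; see \cite{Ku} for this method in categories whose objects may be infinite.

A system $S$ has only countably many extensions to a system $A\geq S$, up to isomorphism over $S$. Indeed, by Proposition \ref{basic}(1) there is a finite $F\leq A$ containing all points, all bases, and all markers $b\in S$ with $D_b^A\not\subseteq S$. The other markers of $S$ keep their data from $S$. A marker outside $S\cup F$ is described by its template and by data lying in $F$, and only finitely many such descriptions occur. So $A$ is determined by $F$ and the number of markers with each description.

By Proposition \ref{amalgam} and bookkeeping there is therefore a chain of systems $\varnothing=S_0\leq S_1\leq\cdots$ such that every system $A\geq S_i$ embeds over $S_i$ into some $S_j$. Its union $\At$ is a structure in which every $S_i$ is closed. Call a subset of $\At$ {\em bounded} if it lies in some $S_i$. Amalgamating with $S_i$ we obtain:
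\begin{enumerate}
\item[(E)] If $E\leq S_i$ and $A\geq E$ is a system, there is an embedding $f:A\rightarrow\At$ over $E$ with bounded image and with $f[A]\cap S_i=E$.
\end{enumerate}
Let $\G$ be the group of automorphisms $\pi$ of $\At$ such that $\pi$ and $\pi^{-1}$ send bounded sets to bounded sets. A back and forth argument using (E), putting each $S_i$ in turn into the domain and the range, gives:
\begin{enumerate}
\item[(H)] Every isomorphism between bounded closed sets extends to a member of $\G$.
\end{enumerate}
Let $\N$ be the permutation model with atoms $\At$, group $\G$, and the normal ideal of bounded sets as supports. By (E) the set of points is infinite.

\begin{lemma}\label{blocks}
Every infinite set of points in $\N$ contains a block.
\end{lemma}

\begin{proof}
Let $Y$ be such a set, with support $E=S_i$. Choose $x\in Y\setminus E$, say $x\in S_j$, and let $M$ consist of $E$ and the points of $S_j$. Apply Lemma \ref{completion}(2) to $\ell$ duplicates of $M$ which are disjoint outside $E$, and embed the result over $E$ using (E). The image of $\Delta_x$ is a block. By (H) its points are conjugate to $x$ under $\fix(E)$, so they belong to $Y$.
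\end{proof}

\subsection{Ramsey's theorem holds in the model}

Fix an infinite Dedekind-finite set $X$ of $\N$, a coloring $\chi\in\N$ of $[X]^n$, and a support $S_i$ for both. As in \cite{Bl} and \cite{Pa}, we will map an infinite set of atoms injectively into $X$.

Since $X$ is not well-orderable, some $z\in X$ is not supported by $S_i$. Take $j>i$ such that $S_j$ supports $z$. We can pass from $S_i$ to $S_j$ through finitely many closed sets, first adding all the points and then adding the markers one rank at a time in increasing order. Fix consecutive sets $E\leq M$ in this chain such that $M$ supports $z$ and $E$ does not.

By a {\em copy} we mean an embedding $g:M\rightarrow\At$ over $E$ with bounded image. Put $z_g=\pi z$, where $\pi\in\G$ is any extension of $g$. Then $z_g\in X$, and $\pi z_g=z_{\pi g}$ for all $\pi\in\fix(E)$. Since $E$ does not support $z$, the map $g\mapsto z_g$ is not constant. Two copies are {\em disjoint} if their images intersect exactly in $E$.

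\begin{lemma}
$M$ is a point extension of $E$.
\end{lemma}

\begin{proof}
Otherwise $M\setminus E$ consists of markers whose bases lie in $E$, so that all their data in $M$ lie in $E$. Call two copies free if they are disjoint and the union of their images is closed. By (H) all free pairs are conjugate under $\fix(E)$. Given any two copies, with images in $S_r$ say, adjoin to $S_r$ a duplicate of $M\setminus E$ and embed the result over $S_r$. This gives a third copy which is free from both. So if $z_g=z_h$ for one free pair, the map $g\mapsto z_g$ would be constant. Hence $z_g\neq z_h$ for all free pairs.

Now $E$ together with countably many duplicates of $M\setminus E$ is a system. By (E) there are pairwise free copies $g_0,g_1,\ldots$ whose images lie in a single bounded set. That set supports the injection $r\mapsto z_{g_r}$ of $\omega$ into $X$, a contradiction.
\end{proof}

\begin{lemma}\label{disjoint}
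If $g$ and $h$ are disjoint copies then $z_g\neq z_h$.
\end{lemma}

\begin{proof}
Suppose $z_g=z_h$, and let $g',h'$ be any disjoint copies. Choose bounded closed point extensions $T$ and $A$ of $E$, with $T$ containing the images of $g,h$ and $A$ those of $g',h'$. Take two duplicates $T_1,T_2$ of $T$ over $E$. Identify the $g$-part of $T_1$ with $g'[M]$, the $g$-part of $T_2$ with $h'[M]$, and the $h$-parts of $T_1$ and $T_2$ with each other, in each case through $M$. By disjointness these three parts are exactly the pairwise intersections of $A,T_1,T_2$, which are therefore pairwise compatible.

Apply Lemma \ref{completion}(1) and embed the result over $A$. The common $h$-part gives a copy $f$ such that, by (H), both $(g',f)$ and $(h',f)$ are conjugate to $(g,h)$ under $\fix(E)$. Thus $z_{g'}=z_f=z_{h'}$. By (E) any two copies are disjoint from a common third, so $g\mapsto z_g$ is constant. This is a contradiction.
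\end{proof}

Next we choose a marker adapted to $M$. By Proposition \ref{basic}(1) there is a finite $M_0\leq M$ containing all points of $M$, the bases of all markers of $M$, and all markers $c\in E$ with $D_c^M\not\subseteq E$. Put
$$E_0=M_0\cap E\quad\textrm{and}\quad I=M\setminus M_0=E\setminus E_0.$$
Then $I$ is a set of markers, and $D^M_c\subseteq E_0$ for $c\in I$. Pick $o\in M_0\setminus E_0$, and by Proposition \ref{templatesexist} a template $\Phi$ with $\Phi(\varnothing)=E_0$ and $\Phi(\{o\})=M_0$.

Form a system $M\cup\{b\}$, where $b$ is a new marker with template $\Phi$, with $U_b=\{o\}$, and with identity maps as its two charts. The set $E\cup\{b\}$ is closed in this system: (C2) holds for $b$ because $M_0\cap E=E_0$, and (C3) holds for $b$ because the markers unrelated to it are those in $I$. Embed $E\cup\{b\}$ in $\At$ over $E$, and from now on let $b$ denote the resulting marker of $\At$. Applying (E) to the extension $M\cup\{b\}$ we see that in $\At$ the set $U_b$ is contained in no $S_r$. So it is infinite.

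\begin{lemma}\label{cells}
For each flat $J$ of $b$ in $\At$, the set $C_b(J)\cup I$ is bounded and closed. In it the markers of $I$ have the same data as in $E$.
\end{lemma}

\begin{proof}
The set is $H=C_b(J)\cup E$, which is bounded since cells are finite. Its points are those of $C_b(J)$ and its markers are those of $E$. So (C3) follows from $E\leq\At$, while (C1), and (C2) for markers in $E_0$, follow from $C_b(J)\leq\At$. Let $c\in I$. Then $b$ and $c$ are unrelated members of the closed set $E\cup\{b\}$, and $b\notin D_b$, so $D_b\cap D_c\subseteq E$. Hence $D_c\cap H=D_c\cap E$. As $U_c\subseteq D_c$, both (C2) for $c$ and the last assertion follow from $E\leq\At$.
\end{proof}

For each flat $J$ of $b$ and each $y\in J$, Lemma \ref{cells} shows that
$$g_{J,y}=\bigl(e_{b,J}\circ\Phi(o\mapsto y)\bigr)\cup\mathrm{id}_I$$
is a copy. Write $z_{J,y}$ for the corresponding member of $X$. If $y\in U_b$ then by (S1) these do not depend on $J$, and we write $g_y$ and $z_y$. The copies $g_y$ are pairwise disjoint by (S2). So by Lemma \ref{disjoint} the map $y\mapsto z_y$ is injective. It is supported by $E\cup\{b\}$, and so
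$$Z=\{z_y:y\in U_b\}$$
is an infinite subset of $X$ belonging to $\N$. For $s\subseteq U_b$ write $z[s]=\{z_y:y\in s\}$.

Suppose the blocks $B$ and $B'$ are flats of $b$, and $f:B\rightarrow B'$ is any bijection. By Lemma \ref{cells} and (H), the map $(e_{b,B'}\circ\Phi(f)\circ e_{b,B}^{-1})\cup\mathrm{id}_I$ extends to some $\pi\in\fix(E)$. This $\pi$ satisfies
\begin{equation}\label{symmetry}
\pi z_{B,y}=z_{B',f(y)}\quad\textrm{for all }y\in B.
\end{equation}

\begin{lemma}\label{homogeneous}
\begin{enumerate}
\item If $\chi$ takes values in $2$, then $Z$ is monochromatic.
\item If $\ell\neq 2n$ and $\chi$ is $k$-bounded with $k<\binom{\ell}{n}$, then $Z$ is polychromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $s,t\in[U_b]^n$ lie in blocks, and some bijection between these blocks takes $s$ to $t$. By \eqref{symmetry}, some member of $\fix(E)$ takes $z[s]$ to $z[t]$. This proves (1).

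For (2), suppose that $s\neq t$ and that $z[s]$ and $z[t]$ have the same color. Let $B$ be the block containing $s$. We first show $t\subseteq B$, by an orbit argument like those in \cite{Pa} and \cite{Ve}. Suppose $y\in t\setminus B$. By (S2) the image of $g_y$ meets $H=C_b(B)\cup I$ exactly in $E$. Take $S_r$ containing $H$ and this image. Repeated use of (E) and (H) gives $\pi_0,\pi_1,\ldots\in\fix(H)$ such that the sets $\pi_p[S_r]$ meet pairwise in $H$. The copies $\pi_pg_y$ are then pairwise disjoint, so the elements $\pi_pz_y$ are distinct. But each $\pi_p$ fixes $z[s]$ and $\chi$, so all these elements lie in the union of the color class of $z[s]$, which is finite. Hence $t\subseteq B$.

The elements $z_{B,y}$ for $y\in B$ are distinct by (T2) and Lemma \ref{disjoint}, so $\chi$ induces an equivalence relation on $[B]^n$. It identifies $s$ and $t$, and by \eqref{symmetry} it is invariant under all permutations of $B$. Since $\ell\neq 2n$, the symmetric group of $B$ acts primitively on $[B]^n$. So there is just one class, and $k\geq\binom{\ell}{n}$, a contradiction.
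\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
Since $X$ and $\chi$ were arbitrary, Lemma \ref{homogeneous} shows that $\N$ satisfies $\RT^n$, and also $\RRT^n_k$ when $\ell\neq 2n$ and $k<\binom{\ell}{n}$.

Now color the $n$-element sets of points. A set $s$ lying in no block gets the color $\{s\}$. If $s$ lies in the block $B$, it gets the color $\{s,B\setminus s\}$ when $\ell=2n$, and the color $[B]^n$ otherwise. This coloring is invariant under $\G$. It is $2$-bounded when $\ell=2n$ and $\binom{\ell}{n}$-bounded otherwise. No block is polychromatic, so by Lemma \ref{blocks} there is no infinite polychromatic set in $\N$. Theorem \ref{transfer} completes the proof.
\end{proof}

\subsection{Compatible systems have a common extension}\label{completionproof}

It remains to prove Lemma \ref{completion}. The union of $\mathcal{A}$ may fail to be a structure because some markers lack flats and charts. We supply these freely. Doing so for $b$ does not enlarge $U_b$, and creates new demands only for markers of lower rank, so the process stops.

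\begin{proof}[Proof of Lemma \ref{completion}]
We prove (1) and (2) together; in (1) there are no diagonals. We enlarge $\mathcal{A}\cup\{E\}$ in stages to a finite family of pairwise compatible structures, called {\em pieces}, whose markers all lie in $E$. The union of the pieces will be $N$.

Until a marker $b$ has been treated, let $U_b$ and $D_b$ denote the unions of the sets $U_b^A$ and $D_b^A$ over the current pieces $A$ containing $b$. For such $A$, compatibility gives
\begin{equation}\label{traces}
U_b\cap A=U_b^A,\qquad D_b\cap A=D_b^A,\qquad x\in A\iff\rho_b(x)\subseteq A\quad(x\in D_b).
\end{equation}
It also shows that charts and roots do not depend on the piece in which they are computed. In particular the charts of $b$ from all these pieces together satisfy (S1) and (S2).

By Proposition \ref{basic}(1), all but finitely many markers $b$ lie in no base and have $D_b\subseteq E$. These keep their data from $E$ and count as treated from the start. We treat the others one at a time in order of decreasing rank, breaking ties by a fixed enumeration of $E$. The pieces created in treating $b$ will be cells of $b$, whose markers are those of $F_b$. So no piece created during or after the treatment of $b$ contains $b$, and the data given to $b$ will be final. We maintain two conditions.
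\begin{enumerate}
\item[(I)] If $b$ and $c$ are unrelated then $D_b\cap D_c\subseteq E$.
\item[(II)] Each diagonal either is a block of some piece or has small intersection with every piece.
\end{enumerate}
At the start (I) follows from \eqref{traces} and $E\leq A$ for $A\in\mathcal{A}$, and (II) is a hypothesis.

\medskip

\noindent{\em Treating a marker $b$.} Call the elements, pieces and flats of $b$ present so far {\em old}. An old piece $A$ not containing $b$ is a cell of a marker $a$ treated earlier. Then $b\notin F_a$, and $a\notin F_b$ by rank. So (I) gives
\begin{equation}\label{away}
A\cap D_b\subseteq E\quad\textrm{for old pieces $A$ with }b\notin A.
\end{equation}
In particular a subset of $U_b$ lying in an old piece lies in one which contains $b$. The {\em new} flats of $b$ are the following.
\begin{enumerate}
\item[(i)] The small subsets of $U_b$ lying in no old piece.
\item[(ii)] The diagonals contained in $U_b$ and lying in no old piece.
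\item[(iii)] For each $s\in[U_b]^n$ lying in no old piece and in no diagonal, the set consisting of $s$ and $\ell-n$ fresh points. These points are not put into $U_b$.
\end{enumerate}
A new flat has at least two points. It meets each old piece in a small proper subset, which is an old flat; in case (ii) this uses (II). A diagonal meeting $U_b$ is contained in $U_b$, by \eqref{traces} for the $M_j$, and distinct diagonals are disjoint. It follows that every small subset of $U_b$ is now a flat, and every $n$-element subset of $U_b$ lies in exactly one flat.

Define $e_{b,J}$ for new flats $J$ by recursion on $|J|$. It agrees with $e_{b,K}$ on $\Phi_b(K)$ for each small $K\subseteq J\cap U_b$ other than $J$, it is the identity on $J$, and it sends the remaining elements of $\Phi_b(J)$ to distinct fresh points. This is a well-defined injection by (T1) and (T2), together with (S1) and (S2) for the earlier charts. Clearly (S1) persists. So does (S2): a point created for $J$ has root $J\cap U_b$, and an old element keeps its root. For the latter, note that an old root lies in an old piece, so if it is contained in $J$ then it is one of the sets $K$ above.

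Give $C_b(J)$ the structure which makes $e_{b,J}$ an isomorphism, declare it a piece, and add its elements to $D_b$. By (T3), a new flat of size $\ell$ is a block of its cell. Since the root of a fresh point lies in no old piece, \eqref{traces} remains true for $b$.

\medskip

\noindent{\em The pieces remain compatible.} Two new cells intersect in the cell of a common small subflat, which is closed in both. If $A$ is an old piece containing $b$, then (S2) and \eqref{traces} give $C_b(J)\cap A=C_b(J\cap A)$. Again this is closed in both. In each case the structure on the intersection is the one given by its chart.

If $A$ is old and $b\notin A$, then \eqref{away} gives
$$C_b(J)\cap A=(C_b(J)\cap E)\cap(A\cap E).$$
This is an intersection of closed subsets of $E$. So it is closed in each of them, hence in $C_b(J)$ and in $A$, and it carries the structure inherited from $E$.

\medskip

\noindent{\em Condition (I) is preserved.} Only $D_b$ and the sets $D_c$ with $c\in F_b$ can grow. They gain no old elements. Indeed an old element $x$ of a new cell $C$ lies in an old cell of $b$, hence in an old piece $A$ containing $F_b$, and if $x\in D_c^C$ then $x\in D_c^A$ by compatibility.

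Suppose then that a fresh point $x$ of a new cell $C$ lies in $D_c\cap D_{c'}$, with $c$ and $c'$ unrelated. Both markers belong to $F_b\cup\{b\}$, and being unrelated they both belong to $F_b$. By \eqref{traces} we have $x\in D_c^C\cap D_{c'}^C$. Since $F_b\leq C$, (C3) gives $x\in F_b$, a contradiction.

\medskip

\noindent{\em Condition (II) is preserved.} Suppose a new cell $C_b(J)$ contains $x_j$ for at least $n$ indices $j$, where $x\in M\setminus E$. We show that $\Delta_x$ is a block of $C_b(J)$. These $x_j$ are old, so $x\in D_b^M$ by \eqref{traces}. Since $x\notin E$, (C2) provides $y\in\rho_b(x)\setminus E$. For each of these indices we have $y_j\in\rho_b(x_j)\subseteq J$. Thus $J$ contains $n$ points of the diagonal $\Delta_y$. This excludes cases (i) and (iii), so $J=\Delta_y$.

For such an index $j$ we now have $\rho_b(x_j)\subseteq\Delta_y\cap M_j=\{y_j\}$, so $\rho_b(x)=\{y\}$ in $M$. Write $x=e_{b,\{y\}}(\Phi_b(0\mapsto y)(u))$, where $u\in\Phi_b(\{0\})\setminus\Phi_b(\varnothing)$. The isomorphisms $M\rightarrow M_j$ fix $b$, so
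$$x_j=e_{b,J}\bigl(\Phi_b(0\mapsto y_j)(u)\bigr)\quad\textrm{for every }j\in L.$$
By (T3), $\Delta_x$ is a block of $C_b(J)$.

\medskip

\noindent{\em The system $N$.} When all markers have been treated, make each diagonal which is not yet a block into a piece of its own, with one block and no markers. Small sets of points are closed in every structure, so by (II) the pieces are still compatible. Let $N$ be their union, with the blocks of all the pieces and the data assigned to the markers.

If a block of a piece $A'$ has $n$ points in a piece $A$, then by compatibility it is a block of $A$. So distinct blocks of $N$ have small intersection, and every piece satisfies (C1). Each $n$-element subset of $U_b$ lies in a block which was made a flat of $b$, so $b$ has no flats in $N$ beyond those provided with charts. Every piece satisfies (C2) by \eqref{traces}. If $b$ and $c$ are unrelated markers of a piece $A$, then (I) and $A\cap E\leq E$ give
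$$D_b\cap D_c=D_b^E\cap D_c^E\subseteq A\cap E,$$
which is (C3). Thus every piece is closed in $N$. It inherits its original structure, since a piece containing $b$ contains no new flat of $b$. Every chart is an embedding into some piece, so (S3) holds. We added finitely many points and no markers, so $N$ is a point extension of $E$. This proves (1) and (2).

For (3), observe that the construction involves no choices once the enumeration of $E$ is fixed. The fresh points may be labeled $(b,s,p)$ with $p<\ell-n$ in case (iii), and $(b,J,u)$ with $u\in\Phi_b(J)$ otherwise. An isomorphism $f$ of input data extends stage by stage through
$$(b,s,p)\mapsto(b,f[s],p),\qquad(b,J,u)\mapsto\bigl(b,f[J],\Phi_b(f\restriction J)(u)\bigr).$$
These extensions are isomorphisms, and they respect composition because each $\Phi_b$ is a functor.
\end{proof}

\end{document}
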